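\documentclass[a4paper]{article}

\usepackage[hidelinks]{hyperref}
\usepackage{mathtools}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage[capitalize]{cleveref}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Fock}{\mathcal F}
\newcommand{\Conf}{\mathcal X}
\newcommand{\Clumps}{\mathcal S}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\row}[1]{\lVert #1 \rVert_{\mathrm{row}}}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\Jen}{J^{\mathrm{en}}}
\newcommand{\Jheat}{J^{\mathrm{heat}}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
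\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title{Peierls' Umklapp law for dilute quantum lattice gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We study the lifetime of currents in interacting quantum lattice gases at low temperature.
Peierls predicted that this lifetime grows exponentially in the inverse temperature,
since only rare Umklapp collisions can relax the momentum.
We prove a lower bound of this form for the Heisenberg ferromagnet in a magnetic field
and for the repulsive Hubbard model with chemical potential below the band.
The bound holds in every dimension, at every coupling, and uniformly in the volume.
It shows that the particle and heat conductivities have an exponentially narrow Drude peak.
\end{abstract}


\section{Introduction}\label{sec:intro}

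Consider $N$ quantum particles on the periodic lattice $\Lambda = (\Z/L\Z)^d$, $d \geq 1$,
with the Hamiltonian
\begin{equation}\label{eq:H}
(H\psi)(x) = \sum_{x' \sim x} \big( \psi(x) - \psi(x') \big) + V(x) \psi(x).
\end{equation}
A configuration $x \in \Conf_N$ lists the positions $x_i \in \Lambda$ and spins $\alpha_i \in \{1, \dots, s\}$,
and no two particles may share both position and spin.
We write $x' \sim x$ if $x' \in \Conf_N$ is obtained by moving one particle to a neighbouring site.
The potential is
\[
V(x) = \sum_{i < j} v_{\alpha_i \alpha_j}(x_i - x_j),
\qquad 0 \leq v_{\alpha\alpha'}(a) = v_{\alpha'\alpha}(-a) < \infty,
\]
where $v$ has finite range but need not be small.
The wave functions are either all symmetric or all antisymmetric in the particle labels,
and $\Fock$ denotes the corresponding Fock space.

This class contains several standard models.
\begin{itemize}
\item Bosons with $s = 1$ and $v = 0$ are the magnons of the spin-$\frac12$ \emph{Heisenberg ferromagnet}
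    $H = \sum_{\{y,y'\}} (\frac12 - 2 \mathbf S_y \cdot \mathbf S_{y'})$.
\item Adding a nearest-neighbour repulsion gives the XXZ models,
    among them the XY model and (for even $L$) the Heisenberg antiferromagnet.
\item Fermions with $s = 2$ give the \emph{Hubbard model} with coupling $u \geq 0$.
    Here $v = u$ for opposite spins on one site, and $v = 2$ for equal spins on neighbouring sites.
    The latter term restores the diagonal part of the moves that are missing from \eqref{eq:H}.
\end{itemize}

We put the gas in the Gibbs state
\begin{equation}\label{eq:gibbs}
\av A = \frac{\Tr_\Fock (z^N e^{-\beta H} A)}{\Tr_\Fock (z^N e^{-\beta H})},
\qquad z = e^{-\beta h}.
\end{equation}
The parameter $h > 0$ is the energy needed to create one particle.
In the ferromagnet it is the magnetic field,
and in the Hubbard model it is the distance from the chemical potential up to the band.
We write $A(t) = e^{itH} A e^{-itH}$ and $\av{A; B} = \av{AB} - \av A \av B$,
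and measure operators by their fluctuation per site,
\begin{equation}\label{eq:seminorm}
\norm A^2 \coloneqq L^{-d} \av{A^*; A}.
\end{equation}

The particle current in the first coordinate direction is
\[
(J\psi)(x) = -i \sum_{x' \sim x} (x' - x)_1 \, \psi(x'),
\]
where $(x'-x)_1 \in \{0, \pm 1\}$ is the first component of the move.
It does not commute with $H$, and we ask how long it takes to decay.

A particle is expected to collide after a time of order $z^{-1} = e^{\beta h}$, up to powers of $\beta$.
Peierls \cite{peierls1929,peierls1930} argued that currents live much longer than this.
At low temperature the current is nearly proportional to the total quasi-momentum,
which a collision conserves modulo $2\pi$.
It can therefore only change in an \emph{Umklapp} collision, where it jumps by a multiple of $2\pi$.
Before or after such a collision, the momenta involved must add up to at least $\pi$ in absolute value.
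This has a cost in energy.

\begin{definition}\label{def:barrier}
Let $e_m(K)$, $K \in [-\pi, \pi]$, be the lowest energy of $m$ distinguishable particles on $\Z^d$
whose total quasi-momentum has first component $K$ (see \Cref{sec:barrier}).
The \emph{Umklapp barrier} is
\[
\Delta(h) \coloneqq \inf \bigg\{ \sum_{b=1}^n \big( m_b h + e_{m_b}(K_b) \big) \colon
    n \geq 2,\; m_b \geq 1,\; \sum_{b=1}^n \abs{K_b} \geq \pi \bigg\}.
\]
\end{definition}

We will see that $4\sqrt h \leq \Delta(h) \leq 2\pi\sqrt h + h$ for $h \leq 2$,
so the barrier is much larger than $h$ when $h$ is small.
As in the transition state theory of chemical reactions \cite{eyring},
the rate of crossing the barrier should be given by its equilibrium weight (\Cref{fig:barrier}).
This suggests $e^{-\beta\Delta}$ Umklapp collisions per unit volume and time,
and hence a lifetime $e^{\beta(\Delta - h)}$ for the current.
Our aim is to derive a law of this type from the Schr\"odinger dynamics.

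\begin{figure}
\centering
\begin{tikzpicture}[xscale=1.1, yscale=0.5]
    \draw[->] (-1.4,-0.5) -- (7.7,-0.5) node[right] {$K$};
    \draw (-1.1,1.1) -- (0,0) -- (3.14,3.14) -- (6.28,0) -- (7.38,1.1);
    \draw[dashed] (3.14,-0.5) -- (3.14,3.9);
    \foreach \x/\t in {0/0, 3.14/\pi, 6.28/2\pi}
        {\draw (\x,-0.35) -- (\x,-0.65) node[below] {$\t$};}
    \draw[dotted] (3.14,3.14) -- (8.4,3.14);
    \draw[dotted] (6.28,0) -- (8.4,0);
    \draw[|<->|] (8.4,0) -- (8.4,3.14) node[pos=0.5,right] {$\Delta(h)$};
\end{tikzpicture}
\caption{Sketch of the least energy of a group of particles with total momentum $K$,
when the number of particles is free and $h$ is small.
An Umklapp collision connects the two wells.}
\label{fig:barrier}
\end{figure}

\subsection{Previous literature}

Peierls' argument is a cornerstone of the kinetic theory of solids.
Its mathematical status is reviewed by Bonetto, Lebowitz, and Rey-Bellet \cite{blr}.
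Spohn \cite[Section~14]{spohn} asked for bounds that confirm the exponential growth of the conductivity,
already at the level of the phonon Boltzmann equation.

For electrons, the role of almost conserved momenta and of Umklapp collisions among many particles
was developed by Rosch and Andrei \cite{rosch-andrei} and by Jung and Rosch \cite{jung-rosch},
using the memory matrix formalism.
For magnons, the absence of Umklapp is the starting point of the hydrodynamic theory in \cite{magnon}.
These works are perturbative or kinetic.

Rigorous lower bounds on transport usually go through Mazur's inequality \cite{mazur}:
a current cannot decay if it overlaps with a conserved operator.
This was applied to integrable chains by Zotos, Naef, and Prelov\v sek \cite{znp},
and put on a rigorous footing in infinite volume by Ilievski and Prosen \cite{ilievski-prosen}.
We use the same mechanism, but with an operator that is only approximately conserved.
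Such operators also come out of the theory of prethermalization \cite{adhh}.
That theory needs a large parameter in the Hamiltonian, and \eqref{eq:H} has none.

\bigskip\noindent
The closest earlier work is the recent preprint \cite{slow-umklapp}.
It shows that Umklapp is slow in low-density states of interacting fermions,
so the existence of a long-lived momentum in dilute fermion systems is due to that article.
Two points are left open there.
The first is to show that the fluctuations of the momentum are extensive,
which is needed to carry the conclusion over to infinite volume.
The second is to prove that the conductivity has a correspondingly sharp Drude peak.

We prove both statements for the models \eqref{eq:H} in the non-degenerate regime,
with an Arrhenius exponent expressed through $\Delta(h)$.
Our proof does not rely on \cite{slow-umklapp}, and it does not cover degenerate Fermi gases.

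\subsection{Outline of results}\label{sec:results}

Our main result is that almost all of the current survives for an exponentially long time.

\begin{theorem}\label{thm:main}
Fix a model \eqref{eq:H} and $0 < \delta < 1/2$.
There exist $M, \beta_0, C > 0$ such that the following holds whenever
\begin{equation}\label{eq:regime}
\beta \geq \beta_0, \qquad \frac{M \log\beta}{\beta} \leq h \leq 2, \qquad L \geq \beta^5.
\end{equation}
We have $\norm J^2 \simeq z \beta^{-d/2-1}$, and
\[
\operatorname{Re} \av{J(t); J} \geq (1 - C\beta^{-2}) \av{J; J}
\]
for all
\begin{equation}\label{eq:tau}
\abs t \leq \tau \coloneqq \exp\Big( \frac\beta2 \big[ (1-\delta) \Delta(h) - h \big] \Big).
\end{equation}
Moreover, $4 \sqrt h \leq \Delta(h) \leq 2\pi \sqrt h + h$.
\end{theorem}

None of the constants depend on $L$, so the estimate passes to the thermodynamic limit.
For fixed $h$ we get an Arrhenius law,
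and $\tau$ exceeds any given power of the collision time $z^{-1}$ once $h$ is small enough.
At the other end of \eqref{eq:regime} the collision time is only a power of $\beta$,
while $\tau \geq \exp(c \sqrt{\beta\log\beta})$.

\bigskip\noindent
The second result concerns the Green--Kubo formula.
Write $H = \sum_y \mathfrak h_y$, where $\mathfrak h_y$ collects the kinetic terms of the bonds $\{y, y + e_j\}$
and half of each potential term that involves a particle at $y$.
The energy and heat currents are
\[
\Jen = \frac i2 \sum_{y, y'} (y' - y)_1 [\mathfrak h_y, \mathfrak h_{y'}],
\qquad \Jheat = \Jen + hJ.
\]
The conductivities at frequency resolution $\eta > 0$ are
$\sigma(\eta) = G_J(\eta)$ and $\kappa(\eta) = \beta G_{\Jheat}(\eta)$, where
\begin{equation}\label{eq:kubo}
G_A(\eta) \coloneqq L^{-d} \int_0^\infty e^{-\eta t} \int_0^\beta \av{A(t - it'); A} \diff t' \diff t.
\end{equation}

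\begin{corollary}\label{thm:drude}
In the setting of \Cref{thm:main}, and for all $2/\tau \leq \eta \leq 1/\beta$,
\[
\sigma(\eta) \simeq \frac{z \beta^{-d/2}}{\eta}
\quad\text{and}\quad
\kappa(\eta) \simeq \beta h^2 \, \frac{z \beta^{-d/2}}{\eta}.
\]
In particular, both $\sigma(2/\tau)$ and $\kappa(2/\tau)$ are at least
\[
\exp\Big( \beta \big[ (2 - 3\delta) \sqrt h - \tfrac32 h \big] \Big).
\]
\end{corollary}

Thus the gas conducts like a free gas down to exponentially small frequencies.
For every fixed $h < 16/9$ we can choose $\delta$ so that the last bound diverges exponentially as $\beta \to \infty$,
even though the density of carriers vanishes exponentially.

The proof of \Cref{thm:main} is in \Cref{sec:current}.
We divide each configuration into well separated clumps.
The quasi-momentum of a clump is not changed by collisions inside it,
so we lift it to a real number and sum over the clumps.
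This sum can change only when clumps merge or split,
and then only if their momenta reach the barrier.
A polymer expansion turns this few-body statement into a bound that is uniform in the volume.
\Cref{thm:drude} is deduced in \Cref{sec:kubo}.

\subsection{Further directions}

The results stop short of the full prediction in three ways.
\begin{itemize}
\item The time $\tau$ is essentially the square root of the predicted lifetime $e^{\beta(\Delta - h)}$.
    We allow all Umklapp collisions to change the current coherently.
    Reaching the full exponent would require showing that they decorrelate.
\item We do not take $\eta \to 0$ in \eqref{eq:kubo}, and we prove no upper bound on the lifetime.
    To our knowledge, a finite limit of $\sigma(\eta)$ has not been established in any of these models.
\item The lower bound on $h$ in \eqref{eq:regime} excludes degenerate gases,
    and our models do not include the acoustic phonons of \cite{peierls1929}.
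    In those systems the clumps used below would percolate.
\end{itemize}

\subsection{Notation}

\begin{itemize}
\item Constants $C, c > 0$ may change between occurrences.
    They depend on the model and on $\delta$, but never on $\beta$, $h$, or $L$.
    We use $\lesssim$ and $\simeq$ for bounds up to such constants.
\item We always assume that $\beta$ is large and $L \geq \beta^5$.
\item Distances on $\Lambda$ are in the maximum norm, and $r \geq 2$ is an upper bound for the range of $v$.
\item $\varepsilon(k) = \sum_{j=1}^d (2 - 2\cos k_j)$ is the one-particle energy.
\item $\norm\cdot$ on operators always means \eqref{eq:seminorm}, and $\norm\cdot_2$ is the norm of a wave function.
\item The auxiliary scales are $\theta = \beta^{-1/4}$, $R = 10\beta^2$, and $\ell = \lceil \beta^4 \rceil$.
\end{itemize}


\section{Preliminaries}

\subsection{The Umklapp barrier}\label{sec:barrier}

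In this subsection $m$ particles move on $\Z^d$, and we impose no symmetry on the wave function.
The Hamiltonian is then a bounded operator on $\ell^2(\Conf_m)$ with quadratic form
\begin{equation}\label{eq:form}
(\psi, H\psi) = \sum_{\{x, x'\} \colon x \sim x'} \abs{\psi(x) - \psi(x')}^2 + \sum_x V(x) \abs{\psi(x)}^2.
\end{equation}
It commutes with the translation $(U\psi)(x) = \psi(x + e_1)$ of all particles.
By definition, $e_m(K)$ is the least $E$ such that $(E, e^{iK})$ is in the joint spectrum of $(H, U)$.
Equivalently, it is the least limit point of $(\psi_j, H\psi_j)$
over sequences of unit vectors with $\norm{(U - e^{iK}) \psi_j}_2 \to 0$.

The first bound below comes from the usual path argument for exclusion processes.

\begin{lemma}\label{thm:dispersion}
For all $m \geq 1$ and $K, K' \in [-\pi, \pi]$,
\[
e_m(K) \geq \frac{4 \sin^2(K/2)}{m}
\quad\text{and}\quad
\big| \sqrt{e_m(K)} - \sqrt{e_m(K')} \big| \leq \frac{\abs{K - K'}}{\sqrt m}.
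\]
\end{lemma}
\begin{proof}
We go from $x$ to $x + e_1$ by moving the particles one at a time,
in decreasing order of their first coordinate and breaking ties by label.
All $m$ moves are allowed.
Just before a particle moves, those that have already moved are exactly those with a larger first coordinate.
Hence each edge $\{x', x''\}$ of the configuration graph is used by at most one $x$.
Cauchy--Schwarz and \eqref{eq:form} give
$\norm{(U-1)\psi}_2^2 \leq m (\psi, H\psi)$, which is the first claim.

For the second claim, multiply $\psi$ by $\exp( i (K' - K) m^{-1} \sum_i (x_i)_1 )$.
This turns approximate eigenvectors of $U$ with eigenvalue $e^{iK}$ into ones with eigenvalue $e^{iK'}$.
The phase changes by $\abs{K' - K}/m$ along moves in direction $e_1$,
and each $x$ is the start of at most $m$ such moves.
By the triangle inequality in \eqref{eq:form},
the square root of the energy grows by at most $\abs{K'-K}/\sqrt m$.
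\end{proof}

\begin{lemma}\label{thm:barrier}
For $0 < h \leq 2$ we have $4\sqrt h \leq \Delta(h) \leq 2\pi\sqrt h + h \leq 11$.
If $n \geq 2$ and $\sum_{b=1}^n \abs{K_b} \geq \pi - \theta$, then
\begin{equation}\label{eq:barrier margin}
\sum_{b=1}^n \big( m_b h + e_{m_b}(K_b) \big) \geq (1 - \theta) \Delta(h).
\end{equation}
\end{lemma}
\begin{proof}
Let $m = \sum_b m_b$.
If $\sum_b \abs{K_b} \geq \pi$, then \Cref{thm:dispersion}, Cauchy--Schwarz,
and $\sin(\abs K/2) \geq \abs K/\pi$ give
\begin{equation}\label{eq:four over m}
\sum_b e_{m_b}(K_b) \geq \frac4m \bigg( \sum_b \sin\frac{\abs{K_b}}2 \bigg)^2 \geq \frac 4m.
\end{equation}
The lower bound on $\Delta$ follows from $mh + 4/m \geq 4\sqrt h$.
For the upper bound we take $m = \lceil \pi/\sqrt h \rceil$ single particles with $K_b = \pi/m$,
and use $e_1(K) \leq K^2$.

To prove \eqref{eq:barrier margin}, move each $K_b$ away from zero by $\theta m_b/m$, stopping at $\pm\pi$.
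The new momenta satisfy $\sum_b \abs{K_b'} \geq \pi$.
Let $E$ and $E'$ be the sums of the $e_{m_b}$ before and after this change.
\Cref{thm:dispersion}, Minkowski's inequality, and \eqref{eq:four over m} give
\[
\sqrt E \geq \sqrt{E'} - \frac{\theta}{\sqrt m} \geq \Big( 1 - \frac\theta2 \Big) \sqrt{E'}.
\]
Thus $mh + E \geq (1-\theta)(mh + E') \geq (1 - \theta)\Delta$.
\end{proof}

\begin{remark}
Suppose that $v \geq 2$ for equal spins on neighbouring sites, as in the Hubbard and XY models.
Then \eqref{eq:form} dominates the free kinetic energy of $\psi$ extended by zero.
Consequently $\Delta(h) \geq \pi \min_{0 < k \leq \pi} (h + 2 - 2\cos k)/k$,
so $\Delta(h) \sim 2\pi\sqrt h$ as $h \to 0$.
\end{remark}

\subsection{Feynman--Kac formula}\label{sec:fk}

Give each particle an independent Poisson clock of rate $1$ for each of the $2d$ directions.
When a clock rings, the particle jumps unless the target site holds a particle of the same spin.
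Denote this process by $\mathbf x_t$.
For $Y \subset \Lambda$, let $H_Y \geq 0$ be the compression of $H$ to configurations inside $Y$.
Then
\begin{equation}\label{eq:fk}
e^{-t H_Y}(x, w)
= \E_x \Big[ e^{-\int_0^t V(\mathbf x_{t'}) \diff t'} ;\;
    \mathbf x \text{ stays in } Y, \; \mathbf x_t = w \Big].
\end{equation}

The Fock space $\Fock(Y)$ has the occupation basis, indexed by sets $\xi \subset Y \times \{1, \dots, s\}$.
In this basis the matrix elements of $e^{-tH_Y}$ are again given by \eqref{eq:fk},
with the final condition imposed on the set of occupied states.
For fermions there is also a sign, which depends on the path but not on $Y$.

\begin{definition}\label{def:local}
An operator $A$ on $\Fock$ is \emph{local at $y$} if it conserves the particle number
and acts only on the sites within distance $20\beta^3$ of $y$.
Its size is measured in the occupation basis by
\[
\row A \coloneqq \max_\xi \sum_{\xi'} \abs{A(\xi, \xi')}.
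\]
An operator is \emph{extensive} if it is the sum of all translates $A_y$
of an operator $A_0$ that is local at $0$ and annihilates the vacuum.
\end{definition}

A kernel on labelled configurations defines a local operator if it commutes with relabelling,
moves particles only inside the given ball, and does not depend on the particles outside.
The row sums of this kernel then bound $\row A$.
Both $J$ and $\Jen$ are extensive, with $\row{A_0} \lesssim 1$.

\subsection{Polymer expansion}\label{sec:polymer}

Expansions of dilute quantum gases in terms of particle paths go back to Ginibre \cite{ginibre}.
We need a version whose constants are powers of $\beta$, so we include the proof.
In this subsection $z$ is a complex number with
\[
\abs z \leq z_0 \coloneqq \beta^{-4d - 2^d - 1}.
\]

Cut each side of $\Lambda$ into intervals of between $\ell$ and $2\ell$ sites.
The products of these intervals are called \emph{cells}, and two cells are adjacent if they touch.
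Other pairs of cells are more than $\ell$ apart.
We identify a set $X$ of cells with its union, but $\abs X$ always counts cells.
Let $Q_y$ consist of the cell of $y$ and its neighbours.
It contains the ball of radius $\ell$ around $y$.

Let $A$ and $B$ be local at $y$ and $y'$, and put $O = A^* B$ and $Q = Q_y \cup Q_{y'}$.
Here $y = y'$ is allowed, and $A$ or $B$ may be the identity.
For sets of cells disjoint from $Q$ we define
\begin{equation}\label{eq:zeta}
Z_O(Y) = \Tr_{\Fock(Y \cup Q)} \big( z^N e^{-\beta H_{Y \cup Q}} O \big),
\qquad
\zeta_O(X) = \sum_{Y \subset X} (-1)^{\abs{X \setminus Y}} Z_O(Y).
\end{equation}
We write $Z$ and $\zeta$ for the same quantities with $O = 1$ and $Q = \emptyset$.

\begin{lemma}\label{thm:weights}
We have $\abs{\zeta(X)} \leq (2/\beta)^{\abs X}$ and
$\abs{\zeta_O(X)} \leq 2 \row A \row B (2/\beta)^{\abs X}$.
\end{lemma}
\begin{proof}
Write the trace as $\sum_{\xi, \xi', \xi''} z^{\abs\xi} B(\xi, \xi') \, e^{-\beta H_{Y \cup Q}}(\xi', \xi'') \, \overline{A(\xi, \xi'')}$
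and insert \eqref{eq:fk}.
The three sets agree outside $Q$, so $Y$ enters only through the condition that the path stays in $Y \cup Q$.
The alternating sum therefore keeps exactly those paths that stay in $X \cup Q$ and visit every cell of $X$.
Hence
\[
\abs{\zeta_O(X)} \leq \row A \row B \sum_{\xi \text{ in } X \cup Q} \abs z^{\abs\xi}
    \max_{\abs{\xi'} = \abs\xi} \Prob_{\xi'}(\text{every cell of $X$ is visited}).
\]

Let $n_i$ be the number of rings of the clocks of particle $i$ up to time $\beta$.
These are independent Poisson variables with mean $2d\beta$.
A path of at most $\ell$ steps meets at most $2^d$ cells,
so particle $i$ visits at most $2^d (1 + n_i/\ell)$ cells.
Since $\E \beta^{2^d n_i/\ell} \leq 2$, Markov's inequality bounds the probability by
$\beta^{-\abs X} (2\beta^{2^d})^{\abs\xi}$.

There are at most $C\beta^{4d}(\abs X + \abs Q)$ one-particle states in $X \cup Q$.
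The sum over $\xi$ is thus at most
\[
\beta^{-\abs X} \big( 1 + 2\beta^{2^d} z_0 \big)^{C\beta^{4d} (\abs X + \abs Q)}
\leq \beta^{-\abs X} e^{C(\abs X + \abs Q)/\beta}.
\]
This gives both claims.
\end{proof}

If $X''$ is disjoint from and not adjacent to $X' \cup Q$, then the traces in \eqref{eq:zeta} factorize, and so
$\zeta_O(X' \cup X'') = \zeta_O(X') \zeta(X'')$.
In particular $Z(W) = \sum_{X \subset W} \zeta(X)$ is the partition function of a polymer model.
Its polymers are the connected sets of cells,
and two polymers are incompatible if they intersect or are adjacent.
A \emph{cluster} is a set of polymers whose incompatibility graph is connected.

\begin{theorem}[Koteck\'y--Preiss \cite{kp}]\label{thm:kp}
Suppose that for every polymer $X$,
the sum of $\abs{\zeta(X')} e^{2\abs{X'}}$ over polymers $X'$ incompatible with $X$ is at most $\abs X$.
Then $Z(W) \neq 0$ for all $W$, and
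\[
Z(W) = \exp \sum_{\text{clusters } \Gamma \text{ in } W} \Phi(\Gamma)
\]
with $\Phi$ independent of $W$.
Moreover, for every polymer $X$,
\[
\sum_{\Gamma \text{ incompatible with } X} \abs{\Phi(\Gamma)} \exp\Big( \sum_{X' \in \Gamma} \abs{X'} \Big) \leq \abs X.
\]
\end{theorem}

The hypothesis holds by \Cref{thm:weights},
because at most $C^j$ polymers of size $j$ contain a given cell.
For a set of cells $D$, let $\overline D$ consist of $D$ and its neighbours, and put
$\Xi(D) = Z(\Lambda \setminus \overline D)/Z(\Lambda)$.
We apply the last bound of \Cref{thm:kp} to the single cells of $D$.
This gives
\begin{equation}\label{eq:xi}
\abs{\Xi(D)} \leq e^{\abs D},
\qquad
\Xi(D \cup D') = \Xi(D) \Xi(D') e^{\vartheta}
\quad\text{with } \abs\vartheta \leq \abs D e^{1 - \dist(D, D')}.
\end{equation}
Here $\dist$ is the distance in the graph of cells,
and $\vartheta$ is the sum of $\Phi$ over the clusters that meet both $\overline D$ and $\overline{D'}$.

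We say that $X$ is \emph{attached} to $Q$ if it is disjoint from $Q$
and each of its components is adjacent to $Q$.
The number of attached sets of size $j$ is at most $C^j$.
Separating the attached components from the others, we get
\begin{equation}\label{eq:expansion}
\av O = \sum_{X \text{ attached to } Q} \zeta_O(X) \, \Xi(X \cup Q).
\end{equation}

\begin{lemma}\label{thm:clustering}
If $A$ and $B$ are local at $y$ and $y'$, then
\[
\abs{\av{A^*; B}} \lesssim \row A \row B \, e^{-\abs{y - y'}/(4\ell)}.
\]
\end{lemma}
\begin{proof}
Normalize both row norms to $1$ and let $n = \dist(Q_y, Q_{y'})$.
We expand $\av{A^* B}$, $\av{A^*}$, and $\av B$ by \eqref{eq:expansion},
using $Q_y \cup Q_{y'}$, $Q_y$, and $Q_{y'}$ respectively.
In each expansion the terms with $\abs X = j$ contribute at most $C (C/\beta)^j$.
All three expectations are thus bounded, and we may assume $n \geq 8$.

The terms of $\av{A^* B}$ with $\abs X \geq n/4$ add up to at most $Ce^{-n}$.
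The same is true for the terms of the product $\av{A^*} \av B$ with $\abs{X_1} + \abs{X_2} \geq n/4$.
The remaining terms correspond one-to-one through $X = X_1 \cup X_2$,
and $\zeta_{A^* B}(X) = \zeta_{A^*}(X_1) \zeta_B(X_2)$.
The sets $D = X_1 \cup Q_y$ and $D' = X_2 \cup Q_{y'}$ are at distance at least $3n/4$, so \eqref{eq:xi} gives
\[
\abs{\Xi(D \cup D') - \Xi(D) \Xi(D')} \lesssim e^{\abs{X_1} + \abs{X_2}} e^{-n/2}.
\]
Summing over $X_1$ and $X_2$, we get $\abs{\av{A^*; B}} \lesssim e^{-n/2}$.
Finally, $n \geq \abs{y - y'}/(2\ell) - C$.
\end{proof}

\begin{lemma}\label{thm:first order}
Let $A = \sum_y A_y$ be extensive,
and suppose that it acts on one particle as the Fourier multiplier $a(k)$.
Then for $0 < z \leq z_0/2$,
\[
\bigg| \norm A^2 - \frac{zs}{L^d} \sum_{k} \abs{a(k)}^2 e^{-\beta\varepsilon(k)} \bigg|
\lesssim \row{A_0}^2 \, \ell^d \, \frac{z^2}{z_0^2},
\]
where $k$ runs over the dual lattice of $\Lambda$ in $(-\pi, \pi]^d$.
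\end{lemma}
\begin{proof}
The function $z \mapsto \sum_y \av{A_0^*; A_y}$ is holomorphic for $\abs z \leq z_0$,
and it equals $\norm A^2$ for positive $z$.
By \Cref{thm:clustering} it is bounded by $C \row{A_0}^2 \ell^d$.
It vanishes at $z = 0$, and its derivative there is $L^{-d}$ times the one-particle trace of $e^{-\beta H} A^* A$.
The claim follows from Cauchy's estimates.
\end{proof}


\section{Persistence of the current}\label{sec:current}

From now on $z = e^{-\beta h}$ and \eqref{eq:regime} holds, so that $z \leq \beta^{-M}$.
\Cref{thm:main} is a consequence of the following result.

\begin{theorem}\label{thm:momentum}
If $M$ and $\beta_0$ are large enough, there is an extensive operator $P$ such that
\begin{align}
\norm J^2 &\simeq z \beta^{-d/2-1}, \label{eq:size}\\
\norm{J - 2P}^2 + \norm{\Jen}^2 &\lesssim z \beta^{-d/2-3}, \label{eq:close}\\
\norm{[H, P]}^2 &\leq \beta^{-d/2-3} e^{-(1-\delta) \beta \Delta(h)}. \label{eq:slow}
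\end{align}
\end{theorem}

In particular $\norm P^2 \simeq z\beta^{-d/2-1}$ uniformly in $L$, so the fluctuations of the momentum are extensive.
The factor $2$ appears because a particle with small momentum $k$ has velocity $2k$.
We construct $P$ and prove \eqref{eq:size} and \eqref{eq:close} in \Cref{sec:construction}.
The bound \eqref{eq:slow} is proved in \Cref{sec:few,sec:thermal}.

\begin{proof}[Proof of \Cref{thm:main}]
The bounds on $\Delta$ are in \Cref{thm:barrier}.
The seminorm \eqref{eq:seminorm} is invariant under the time evolution, so
$\norm{P(t) - P} \leq \abs t \norm{[H,P]}$.
By \eqref{eq:tau} and \eqref{eq:slow} we have $\tau^2 \norm{[H,P]}^2 \leq z\beta^{-d/2-3}$.
Thus for $\abs t \leq \tau$,
\begin{equation}\label{eq:persist}
\norm{J(t) - J} \leq 2 \norm{J - 2P} + 2\tau \norm{[H,P]} \lesssim \beta^{-1} \norm J.
\end{equation}
It remains to note that
$L^{-d} \operatorname{Re} \av{J(t); J} = \norm J^2 - \frac12 \norm{J(t) - J}^2$.
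\end{proof}

\subsection{Construction of the momentum}\label{sec:construction}

We first need a trigonometric polynomial that lifts a quasi-momentum to the real line.
Let
\[
f(K) \coloneqq \sum_{0 < \abs a \leq \beta^2} c_a e^{iaK},
\qquad
c_a \coloneqq \frac{(-1)^{a+1}}{ia} e^{-a^2/(2\beta^2)}.
\]

\begin{lemma}\label{thm:f}
We have $\sum_a \abs{c_a} \lesssim \log\beta$, and
$\abs{f(K) - K} \lesssim e^{-\beta^{3/2}/2}$ for $\abs K \leq \pi - \theta$.
\end{lemma}
\begin{proof}
The first bound is immediate.
The terms with $\abs a > \beta^2$ would add up to at most $Ce^{-\beta^2/2}$.
With them included, $f(K)$ is the mean of $K + G$ reduced to $(-\pi, \pi]$,
where $G$ is a centred Gaussian of variance $\beta^{-2}$.
The reduction has no effect unless $\abs G \geq \theta$,
and this event contributes at most $Ce^{-\beta^2\theta^2/2}$.
\end{proof}

\begin{definition}
Two particles are \emph{linked} if their distance is at most $R$.
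The connected components of the resulting graph on the labels are called \emph{clumps},
and $\Clumps(x)$ is the set of clumps with at most $\beta$ particles.

For a set $S$ of labels, let $x^{S,a}$ be the configuration where the particles in $S$ are shifted by $a e_1$.
We define
\begin{equation}\label{eq:P}
(F_S \psi)(x) \coloneqq \sum_{0 < \abs a \leq \beta^2} c_a \psi(x^{S,a}),
\qquad
(P\psi)(x) \coloneqq \sum_{S \in \Clumps(x)} (F_S \psi)(x).
\end{equation}
\end{definition}

We only use $F_S\psi(x)$ when $S$ is further than $R - 1$ from the other particles,
so the shifted configurations are admissible.
The kernel of $P$ commutes with relabelling, and therefore $P$ acts on $\Fock$.

\begin{remark}
The operator $P$ is not self-adjoint, since we test for clumps before shifting them.
This is harmless in \eqref{eq:persist}.
The ordering is what lets us use sharp clumps:
in \eqref{eq:commutator} below, $f$ acts directly on the wave function and never on a cutoff.
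\end{remark}

To see that $P$ is extensive, weight the term $S$ in \eqref{eq:P} by the fraction of its particles that sit at $y$.
The resulting operator $P_y$ only involves sites within distance $\beta R + \beta^2$ of $y$,
and $\row{P_y} \lesssim \log\beta$.

\begin{proof}[Proof of \eqref{eq:size} and \eqref{eq:close}]
On one particle, $J$ and $P$ are the multipliers $2 \sin k_1$ and $f(k_1)$.
The multiplier of $\Jen$ is $\varepsilon \, \partial_1 \varepsilon$.
Indeed, for one particle on $\Z^d$ with position operator $\hat y_1$,
the operator $\sum_y y_1 \mathfrak h_y - \frac12 (\hat y_1 H + H \hat y_1)$ is translation invariant.
It thus commutes with $H$, and $\Jen = i[H, \sum_y y_1 \mathfrak h_y] = \frac i2 [H^2, \hat y_1]$.

We apply \Cref{thm:first order} to $J$, $J - 2P$, and $\Jen$.
For $M$ large, its error term is at most $z\beta^{-d/2-3}$.
Since $\varepsilon(k) \simeq \abs k^2$ and $L \geq \beta^5$, we have
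\[
L^{-d} \sum_k \sin^2(k_1) e^{-\beta\varepsilon(k)} \simeq \beta^{-d/2-1},
\qquad
L^{-d} \sum_k \abs k^6 e^{-\beta\varepsilon(k)} \lesssim \beta^{-d/2-3}.
\]
The first estimate gives \eqref{eq:size}.
The second gives \eqref{eq:close}, because $\abs{\varepsilon \, \partial_1\varepsilon} \lesssim \abs k^3$
and $\abs{\sin k_1 - f(k_1)} \lesssim \abs k^3 + e^{-\beta^{3/2}/2}$ for $\abs{k_1} \leq 3$.
The modes with $\abs{k_1} > 3$ contribute at most $Cz (\log\beta)^2 e^{-\beta}$.
\end{proof}

Shifting a clump by at most $\beta^2$ leaves it further than $r$ from the other particles.
The shift therefore changes neither the potential energy nor the set of allowed moves.
For $S \in \Clumps(x)$ this means that
\[
(F_S H\psi)(x) = \sum_{x' \sim x} \big( F_S\psi(x) - F_S\psi(x') \big) + V(x) F_S\psi(x).
\]
We sum over $S$ and subtract the result from $(HP\psi)(x)$.
The potential cancels exactly, and
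\begin{equation}\label{eq:commutator}
([H, P]\psi)(x) = \sum_{x' \sim x}
    \bigg( \sum_{S \in \Clumps(x)} - \sum_{S \in \Clumps(x')} \bigg) (F_S\psi)(x').
\end{equation}

Let $q_y$ be the part of \eqref{eq:commutator} where the moving particle starts from $y$,
so that $[H,P] = \sum_y q_y$.
Clumps that occur in both $x$ and $x'$ cancel.
Each of the others has a particle within distance $R + 1$ of $y$.
That ball can be covered by $3^d$ cubes of diameter at most $R$, so at most $3^d$ clumps of each configuration meet it.
It follows that $q_y$ is local at $y$ and that the row sums of its kernel are at most $C\log\beta$.

\subsection{Few-body estimate}\label{sec:few}

We now show that $q_0$ is small on states whose energy is below the barrier.
We work with labelled particles, and $\delta_x$ is the indicator of a configuration.
The Dirichlet condition in the statement is needed for the polymer expansion.

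\begin{lemma}\label{thm:few}
Let $Y \supset Q_0$, and let $x \in \Conf_N$ be a configuration in $Y$.
Then
\[
\norm{ e^{-\beta H_Y/2} q_0^* \delta_x }_2^2
\lesssim (\log\beta)^2 \min\big\{ 1, e^{-\beta [ (1-\theta)\Delta - Nh ]} \big\}.
\]
\end{lemma}
\begin{proof}
The first bound follows from $H_Y \geq 0$ and the bound on row sums.
If $N > \beta$, then $Nh \geq M\log\beta \geq \Delta$ and we are done.
We therefore assume $N \leq \beta$, in which case every clump is counted in \eqref{eq:commutator}.
At most $2ds$ moves $x \to x'$ start from the origin, so it is enough to treat one of them.
Let $i$ be the moving particle.

\bigskip\emph{Blocks.}
Let $D$ be the union of the clump of $i$ in $x$ and the clump of $i$ in $x'$.
Only links that involve $i$ can change in the move.
Hence $D$ is a union of clumps in both configurations, and the clumps outside $D$ cancel.

Split $D$ into the connected components $B_1, \dots, B_n$ of the graph of pairs that are linked in both $x$ and $x'$.
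We call them blocks.
Every clump in $D$, of either configuration, is a union of blocks.
In $x'$, each block is further than $R - 1$ from all other particles.
The blocks that do not contain $i$ have a particle within distance $R+1$ of the origin,
so $n \leq 3^d + 1$.
If $n = 1$ the move contributes nothing, and we may assume $n \geq 2$.

For $a = (a_1, \dots, a_n)$ with $\abs{a_b} \leq \beta^2$,
let $x'_a$ be obtained from $x'$ by shifting each $B_b$ by $a_b e_1$.
The move contributes $\sum_a g_a \psi(x'_a)$ to $(q_0\psi)(x)$,
where $g_a$ are the Fourier coefficients of
\[
g(K_1, \dots, K_n)
= \Bigg( \sum_{\substack{S \in \Clumps(x)\\ S \subset D}} - \sum_{\substack{S \in \Clumps(x')\\ S \subset D}} \Bigg)
    f\bigg( \sum_{b \colon B_b \subset S} K_b \bigg).
\]
We have $\sum_a \abs{g_a} \lesssim \log\beta$.
If $f$ were the identity, both sums would equal $\sum_b K_b$.
Thus \Cref{thm:f} gives
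\begin{equation}\label{eq:g small}
\abs{g(K)} \lesssim e^{-\beta^{3/2}/2}
\quad\text{whenever } \sum_b \abs{K_b} \leq \pi - \theta.
\end{equation}
Our task is to bound the norm of $e^{-\beta H_Y/2} \sum_a \overline{g_a} \, \delta_{x'_a}$.

\bigskip\emph{Decoupling.}
We compare $H_Y$ with
\[
\widetilde H = H^{(1)} + \dots + H^{(n)} + H^{\mathrm{rest}}_Y.
\]
Here $H^{(b)}$ is the Hamiltonian of the block $B_b$ alone on $\Z^d$,
and $H^{\mathrm{rest}}_Y$ is that of the particles outside $D$ alone in $Y$.
We identify the balls of radius $\ell$ around the origin in $\Lambda$ and in $\Z^d$.

Start both systems from $x'_a$, and use the same clocks in \eqref{eq:fk}.
With probability at least $1 - \beta e^{-\beta^2}$,
no particle has more than $\beta^2$ rings before time $\beta/2$.
On this event each block stays at distance at least $R - 1 - 4\beta^2 > r$ from all other particles.
It also stays within distance $13\beta^3 < \ell$ of the origin, and hence inside $Y$.
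The two processes then have the same path and the same weight.

Therefore $e^{-\beta H_Y/2} \delta_{x'_a}$ and $e^{-\beta \widetilde H/2} \delta_{x'_a}$
both differ from one common function by at most $\beta e^{-\beta^2}$ in $\ell^1$, and so also in $\ell^2$.
We may thus replace $H_Y$ by $\widetilde H$ at the cost of an error $C \beta e^{-\beta^2} \log\beta$.

\bigskip\emph{The barrier.}
In the decoupled system, the translations $U_b = e^{iK_b}$ of the blocks
commute with each other and with every term of $\widetilde H$.
Moreover $\sum_a \overline{g_a} \, \delta_{x'_a} = \overline{g}(K_1, \dots, K_n) \, \delta_{x'}$.
Since $H_Y^{\mathrm{rest}} \geq 0$, the joint spectral theorem gives
\[
\Big\lVert e^{-\beta \widetilde H/2} \sum_a \overline{g_a} \, \delta_{x'_a} \Big\rVert_2
\leq \sup_{K \in [-\pi,\pi]^n} \abs{g(K)} \exp\bigg( -\frac\beta2 \sum_b e_{\abs{B_b}}(K_b) \bigg).
\]
Where $\sum_b \abs{K_b} \leq \pi - \theta$, we use \eqref{eq:g small}.
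Elsewhere we use $\abs g \lesssim \log\beta$ and \eqref{eq:barrier margin},
by which the sum of energies is at least $(1-\theta)\Delta - Nh$.
Since $\Delta \leq 11$, the terms of size $e^{-\beta^{3/2}/2}$ and $\beta e^{-\beta^2}$
are smaller than $e^{-\beta\Delta/2}$.
This finishes the proof.
\end{proof}

\subsection{Thermal estimate}\label{sec:thermal}

Let $\gamma = \delta/4$.
We first estimate the density $q_0$ in the Gibbs state.

\begin{lemma}\label{thm:thermal}
We have $\av{q_0^* q_0} \lesssim (\log\beta)^2 e^{-(1 - 3\gamma)\beta\Delta}$.
\end{lemma}
\begin{proof}
We use \eqref{eq:expansion} with $O = q_0^* q_0$ and $Q = Q_0$.
Let $Y$ be a set of at most $\beta$ cells, disjoint from $Q$.
The operator $q_0 e^{-\beta H_{Y \cup Q}} q_0^*$ is non-negative and commutes with relabelling.
Its trace over symmetric or antisymmetric functions is therefore at most its trace over all functions:
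\[
0 \leq Z_O(Y) \leq \sum_{N \geq 1} z^N \sum_{x \in \Conf_N \text{ in } Y \cup Q}
    \norm{e^{-\beta H_{Y \cup Q}/2} q_0^* \delta_x}_2^2.
\]
The inner sum has at most $(C\beta^{4d+1})^N$ terms.
We insert \Cref{thm:few} and use $\min\{1, b\} \leq b^{1-\gamma}$ to get
\[
Z_O(Y) \lesssim (\log\beta)^2 e^{-(1-\gamma)(1-\theta)\beta\Delta}
    \sum_{N \geq 1} \big( C \beta^{4d+1} z^{\gamma} \big)^N.
\]
The series is bounded once $M \geq (4d+2)/\gamma$, and we may assume $\theta \leq \gamma$.
By \eqref{eq:zeta} it follows that
\begin{equation}\label{eq:small polymers}
\abs{\zeta_O(X)} \lesssim 2^{\abs X} (\log\beta)^2 e^{-(1-2\gamma)\beta\Delta}
\quad\text{when } \abs X \leq \beta.
\end{equation}

By \eqref{eq:xi} there is a constant $C_1 \geq 11$ such that
\[
\sum_{X \text{ attached},\, \abs X = j} 2^j \abs{\Xi(X \cup Q)} \lesssim e^{C_1 j}.
\]
We split \eqref{eq:expansion} at $j_0 = \gamma\beta\Delta/C_1 \leq \beta$.
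By \eqref{eq:small polymers}, the terms with $\abs X \leq j_0$ contribute at most
\[
C e^{C_1 j_0} (\log\beta)^2 e^{-(1-2\gamma)\beta\Delta}
= C (\log\beta)^2 e^{-(1-3\gamma)\beta\Delta}.
\]
By \Cref{thm:weights}, the other terms contribute at most
\[
C (\log\beta)^2 \sum_{j > j_0} \big( e^{C_1}/\beta \big)^j \lesssim (\log\beta)^2 e^{-\beta\Delta},
\]
as soon as $\log\beta \geq C_1 (1 + 1/\gamma)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:slow}]
By translation invariance, $\norm{[H,P]}^2 = \sum_y \av{q_0^*; q_y}$.
For $\abs y \leq \beta^2 \ell$ we use the Cauchy--Schwarz bound $\abs{\av{q_0^*; q_y}} \leq \av{q_0^* q_0}$,
and for the other $y$ we use \Cref{thm:clustering}.
Together with \Cref{thm:thermal} this gives
\[
\norm{[H,P]}^2 \lesssim \beta^{6d} (\log\beta)^2 e^{-(1-3\gamma)\beta\Delta} + e^{-\beta^2/5}.
\]
We have $4\sqrt\beta \leq \beta\Delta \leq 11\beta$, because $h \geq 1/\beta$.
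Hence the second term is negligible, and $e^{\gamma\beta\Delta}$ exceeds any fixed power of $\beta$.
Since $4\gamma = \delta$, the claim follows.
\end{proof}

This completes the proof of \Cref{thm:momentum}, and with it the proof of \Cref{thm:main}.


\section{Conductivity}\label{sec:kubo}

It remains to pass from correlations in time to the Green--Kubo formula.

\begin{lemma}\label{thm:kubo}
Let $A$ be self-adjoint and conserve the particle number.
Suppose that $\norm{A(t) - A}^2 \leq \frac12 \norm A^2$ for $\abs t \leq \tau$.
Then for $2/\tau \leq \eta \leq 1/\beta$,
\[
\frac{\beta \norm A^2}{8\eta} \leq G_A(\eta) \leq \frac{\beta \norm A^2}{\eta}.
\]
\end{lemma}
\begin{proof}
Write $L^{-d} \av{A(t); A} = \int e^{-i\omega t} \diff\nu(\omega)$,
where $\nu$ is a positive measure of mass $\norm A^2$.
By cyclicity of the trace, $\diff\nu(-\omega) = e^{-\beta\omega} \diff\nu(\omega)$.
Therefore \eqref{eq:kubo} becomes
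\[
G_A(\eta) = \int \frac{1 - e^{-\beta\omega}}{\omega} \, \frac{\eta}{\eta^2 + \omega^2} \diff\nu(\omega).
\]
The upper bound follows from
$(1 - e^{-\beta\omega})/\omega \leq \beta (1 + e^{-\beta\omega})/2$.

For $\abs\omega \geq 2/\tau$, the mean of $\abs{e^{i\omega t} - 1}^2$ over $t \in [0, \tau]$ is at least $1$.
Since $\norm{A(t) - A}^2 = \int \abs{e^{i\omega t} - 1}^2 \diff\nu$,
at least half of the mass of $\nu$ lies in $\{ \abs\omega < 2/\tau \}$.
On this set the two factors of the integrand are at least $\beta/2$ and $1/(2\eta)$.
\end{proof}

\begin{proof}[Proof of \Cref{thm:drude}]
The estimate for $\sigma$ follows from \Cref{thm:kubo}, \eqref{eq:persist}, and \eqref{eq:size}.

For the heat current, \eqref{eq:close} gives $\norm{\Jen} \lesssim \beta^{-1} \norm J$.
Since $\beta h \geq M\log\beta$, we have $\norm{\Jheat} \simeq h \norm J$.
For $\abs t \leq \tau$ we also have
\[
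\norm{\Jheat(t) - \Jheat} \leq h \norm{J(t) - J} + 2\norm{\Jen} \lesssim (\beta h)^{-1} \norm{\Jheat}.
\]
Thus \Cref{thm:kubo} applies to $\Jheat$ and gives the estimate for $\kappa$.

Finally, $\Delta \geq 4\sqrt h$, $h \leq 2$, and $\delta < 1/2$ imply $\tau \geq e^{c\beta\sqrt h} \geq 2\beta$.
We may therefore take $\eta = 2/\tau$.
Both conductivities are then at least
\[
c \beta^{-d/2-1} z\tau
\geq c \beta^{-d/2-1} \exp\Big( \beta \big[ 2(1-\delta)\sqrt h - \tfrac32 h \big] \Big),
\]
and the prefactor is larger than $e^{-\delta\beta\sqrt h}$ because $\beta\sqrt h \geq \sqrt\beta$.
\end{proof}


\end{document}
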